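\documentclass[11pt,letterpaper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\medskip\noindent\underline{\em #1}\par\nopagebreak\smallskip}

\title[The Rajchman property of Gaussian multiplicative chaos]
{A short proof of the Rajchman property for Gaussian multiplicative chaos on the circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Garban and Vargas proved that the Fourier coefficients of subcritical Gaussian
multiplicative chaos (GMC) on the circle tend to $0$ almost surely. We give a short proof
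of this theorem in the whole subcritical range. It works directly with the Fourier series
of the free field, and rests on a rotation of two Gaussian vectors and the Hausdorff--Young
inequality. Nothing about GMC is used beyond its definition. A contour shift then recovers
the optimal polynomial rate of decay.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Introduction and state of the art.}

A finite measure on the circle is a {\em Rajchman measure} when its Fourier coefficients
vanish at infinity. Measures with a density have this property, by the Riemann--Lebesgue
lemma. For singular measures it cannot be read off from the dimension, and it has long been
studied because of its role in the uniqueness problem for trigonometric series: see
\cite{Lyons}. This note concerns the singular random measures known as Gaussian
multiplicative chaos (GMC), which go back to Kahane \cite{Kahane}.

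Let $(A_k,B_k)_{k\geq1}$ be independent standard real Gaussian variables. The Gaussian Free
Field (GFF) on the circle $[0,2\pi)$ is the random distribution
\begin{equation*}
\varphi(\theta)=\sum_{k\geq1}\frac{A_k\cos k\theta+B_k\sin k\theta}{\sqrt k},
\qquad
\E[\varphi(\theta)\varphi(\theta')]=\ln\frac1{|e^{i\theta}-e^{i\theta'}|}.
\end{equation*}
As in \cite{GV}, we regularize it by averaging over arcs:
\begin{equation}\label{cutoff}
\varphi_\eps(\theta):=\frac12\int_{-1}^1\varphi(\theta+\eps v)\,dv
=\sum_{k\geq1}\frac{m_k}{\sqrt k}\,(A_k\cos k\theta+B_k\sin k\theta),
\qquad m_k:=\frac{\sin k\eps}{k\eps}.
\end{equation}
For $\gamma\in[0,\sqrt2)$, the GMC measure is
\begin{equation}\label{defGMC}
M_\gamma(d\theta):=\lim_{\eps\to0}\,
e^{\gamma\varphi_\eps(\theta)-\frac{\gamma^2}2\E[\varphi_\eps(\theta)^2]}\,d\theta ,
\end{equation}
where the limit exists in probability for the weak topology of measures \cite{Ber}. Its
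Fourier coefficients are
\begin{equation*}
c_n:=\int_0^{2\pi}e^{in\theta}M_\gamma(d\theta),\qquad n\in\Z.
\end{equation*}

The main theorem of Garban and Vargas \cite[Theorem 1.1]{GV} says that $M_\gamma$ is almost
surely a Rajchman measure. The optimal rate of decay, which they asked about, was found by
Lin, Qiu and Tan \cite{LQT1}, and Orsoni and Verreault \cite{OV} later gave a shorter
derivation. These proofs all localize in space, in order to use the exact or approximate
independence of the field on separated arcs. We show that this step, and the preparation it
requires, can be omitted.

\subsection{The main results and perspectives}

\subsubsection{Main results.}

We prove the theorem of Garban and Vargas in the following form.

\begin{theorem}\label{thRajchman}
Let $\gamma\in[0,\sqrt2)$. There exists $q<\infty$ such that
\begin{equation*}
\E\Big[\Big(\sum_{n\in\Z}|c_n|^q\Big)^{1/q}\Big]<\infty .
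\end{equation*}
In particular, almost surely $c_n\to0$ as $|n|\to\infty$.
\end{theorem}

The complete proof is Section \ref{secRajchman}. The estimate behind it is sharp enough to
give the rate of decay as well. Set
\begin{equation*}
s_\star(\gamma):=
\begin{cases}
1-\gamma^2 & \text{if } 0\leq\gamma\leq1/\sqrt2,\\
(\sqrt2-\gamma)^2 & \text{if } 1/\sqrt2<\gamma<\sqrt2.
\end{cases}
\end{equation*}

\begin{theorem}\label{thRate}
Let $\gamma\in[0,\sqrt2)$ and $0<\beta<s_\star(\gamma)/2$. Then
$\E\big[\sup_{n\in\Z}|n|^\beta|c_n|\big]<\infty$.
\end{theorem}

The resulting almost sure bound $|c_n|=O(|n|^{-\beta})$ is the one obtained in
\cite{LQT1,OV}, and it contains \cite[Theorem 1.2]{GV}. For $\gamma>0$ no exponent
$\beta>s_\star(\gamma)/2$ is possible, as deduced in \cite{GV} from the capacity estimates
of \cite{LRV}. Our contribution is thus the proof rather than the decay rate. We do not
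discuss the convergence in law of the rescaled coefficients, also established in \cite{GV}.

\subsubsection{Perspectives.}

\begin{remark}
The key estimate \eqref{key} below uses the regularization only through the bound
$|m_k|\leq1$. It makes no use of the logarithmic form of the covariance off the diagonal,
and holds for every stationary Gaussian field whose spectrum is dominated by that of
$\varphi$.
\end{remark}

\begin{remark}
At $\gamma=\sqrt2$ the exponent $b$ in \eqref{key} is negative for every choice of the
parameters, so the argument stops there. The critical chaos on the circle is known to be
Rajchman by work of Cai, Chen, Fang and Guo \cite{CCFG}, and Wong \cite{Wong} obtained a
logarithmic rate for $\star$-scale invariant fields. It would be interesting to know
whether spatial localization can be avoided in that case too.
\end{remark}

\subsubsection{Relation to other proofs and results.}

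There are three earlier routes to the Rajchman property of $M_\gamma$.

\begin{itemize}
\item {\bf Convolution powers.} In \cite{GV}, a high convolution power of $M_\gamma$ is
shown to have a density. This combines capacity estimates from \cite{LRV} with a
multi-point version of the Girsanov and good-point argument of \cite{Ber}.

\item {\bf Vector-valued martingales.} Chen, Han, Qiu and Wang \cite{CHQW} treated the
Fourier coefficients of a Mandelbrot cascade as a martingale with values in a sequence
space. This method was carried over to GMC in \cite{LQT1,LQT2,CLQ}, and to complex
parameters in \cite{Guo}. One decomposes the field into layers with finite range of
dependence, cuts each increment into spatial pieces, estimates the pieces through their
regularity, and adds them up with martingale type inequalities.

\item {\bf A single finite-range cut-off.} The proof in \cite{OV} is the simplest earlier
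one that we know. It first passes to a finite-range model by adding smooth Gaussian fields.
The coarse part of the chaos is then handled by integration by parts, and the fine part by
a partition into conditionally independent cells, an inequality for independent sums in
weighted Fourier spaces, and local moment bounds for GMC. It covers general smooth
covariances in all dimensions, which we do not attempt.
\end{itemize}

The second route is the closest to ours. From it we borrow the plan of summing $\ell^q$
norms of dyadic martingale increments, at the cost of a moment of order $p\in(1,2]$, and we
arrive at the same exponents. The difference lies in how an increment is estimated. We
linearize it by the Gaussian rotation of Maurey and Pisier \cite[Chapter 2]{Pisier}, a
classical device from the concentration of measure. The variance of each Fourier
coefficient is then controlled by an average over a block of frequencies, which the
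Hausdorff--Young inequality bounds at once. We have not seen this combination used for GMC.
It needs no auxiliary field, no partition of the circle, no type inequality and no moment
bound for $M_\gamma$. The only fact we use about the approximating densities is the
formula for the moments of a lognormal variable.

\section{Proof of the Rajchman property}\label{secRajchman}

The idea is to reveal the Fourier series of the field one dyadic block at a time. Adding
the block of frequencies of order $N$ acts, in effect, as multiplication by an independent
random trigonometric polynomial. Such a multiplication spreads each Fourier coefficient
over $2N$ frequencies, and this reduces the $\ell^q$ norm when $q$ is large.

We use the measure $\frac{d\theta}{2\pi}$ for $L^p$ norms, and write
$\widehat g(n):=\int_0^{2\pi}e^{in\theta}g(\theta)\frac{d\theta}{2\pi}$. Recall the
Hausdorff--Young inequality \cite[Section IV.2]{Katz}:
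\begin{equation}\label{HY}
\|\widehat g\|_{\ell^r}\leq\|g\|_{L^p}
\qquad\text{for } 2\leq r<\infty \text{ and } p=\frac r{r-1}.
\end{equation}

Fix $\eps>0$; no constant below depends on it. For $j\geq0$, set
\begin{equation*}
Y_j(\theta):=\sum_{2^j\leq k<2^{j+1}}\frac{m_k}{\sqrt k}(A_k\cos k\theta+B_k\sin k\theta),
\qquad
f_j:=\prod_{0\leq l<j}e^{\gamma Y_l-\frac{\gamma^2}2v_l},
\end{equation*}
where $v_l:=\E[Y_l(\theta)^2]$ does not depend on $\theta$, and $f_0=1$. We will show that
for $2\leq r\leq q<\infty$,
\begin{equation}\label{key}
\E\big[\|\widehat f_{j+1}-\widehat f_j\|_{\ell^q}\big]\leq C\,2^{-bj},
\qquad b:=\frac1r-\frac1q-\frac{\gamma^2}{2(r-1)},
\end{equation}
with $C$ depending only on $\gamma$ and $q$. Fix $j$, and write $N=2^j$ and $p=r/(r-1)$.

\step{The rotation.}

Let $Y'$ be a copy of $Y_j$ independent of $\varphi$, and let $\E'$ denote the average over
$Y'$ alone. For $t\in[0,\pi/2]$, put
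\begin{equation*}
Z_t:=Y_j\sin t+Y'\cos t,\qquad \dot Z_t:=Y_j\cos t-Y'\sin t,\qquad
F_t:=f_j\,e^{\gamma Z_t-\frac{\gamma^2}2v_j}.
\end{equation*}
Then $F_{\pi/2}=f_{j+1}$ and $\E'[F_0]=f_j$, so that
\begin{equation*}
f_{j+1}-f_j=\E'[F_{\pi/2}-F_0]=\gamma\int_0^{\pi/2}\E'[F_t\dot Z_t]\,dt .
\end{equation*}
(Only finitely many Gaussian variables are involved, so integrability is clear.) By
rotation invariance of the Gaussian law, $(Z_t,\dot Z_t)$ is distributed as $(Y_j,Y')$, and
both pairs are independent of $f_j$. Hence, for each $t$, the random function $F_t\dot Z_t$
has the law of $f_{j+1}Y'$. Taking Fourier coefficients and using the triangle inequality,
we get
\begin{equation}\label{rotation}
\E\big[\|\widehat f_{j+1}-\widehat f_j\|_{\ell^q}\big]
\leq\frac{\pi\gamma}2\,\E\big[\|\widehat{f_{j+1}Y'}\|_{\ell^q}\big].
\end{equation}

\step{The estimate of one increment.}

On the right of \eqref{rotation}, the two factors are independent. We may therefore
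condition on $f_{j+1}$ and apply the following lemma, proved at the end of the section.

\begin{lemma}\label{lemSpread}
Let $\kappa_q:=\E[|A_1|^q]^{1/q}$. For every deterministic $g\in L^p$,
\begin{equation*}
\E\big[\|\widehat{gY_j}\|_{\ell^q}\big]\leq\kappa_q\,N^{\frac1q-\frac1r}\,\|g\|_{L^p}.
\end{equation*}
\end{lemma}

It remains to bound $\E[\|f_{j+1}\|_{L^p}]$. Since $|m_k|\leq1$, we have
$V:=v_0+\dots+v_j\leq\sum_{k<2N}\frac1k\leq2+\ln N$. Jensen's inequality and the lognormal
moment formula give
\begin{equation*}
\E\big[\|f_{j+1}\|_{L^p}\big]\leq\E\big[\|f_{j+1}\|_{L^p}^p\big]^{1/p}
=e^{\frac{\gamma^2}2(p-1)V}\leq e^{\gamma^2}N^{\frac{\gamma^2}{2(r-1)}},
\end{equation*}
because $p-1=\frac1{r-1}\leq1$. Together with \eqref{rotation} and Lemma \ref{lemSpread},
this proves \eqref{key}.

\step{Removing the cut-offs.}

As $\gamma^2<2$, we can choose $r\geq2$ with $\gamma^2<2(r-1)/r$, and then $q\geq r$ so
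large that $b>0$. Summing \eqref{key} yields
\begin{equation}\label{uniform}
\E\big[\|\widehat f_j\|_{\ell^q}\big]\leq1+\frac C{1-2^{-b}}
\qquad\text{for all } j\geq0 \text{ and } \eps>0.
\end{equation}
For fixed $\eps$ we have $\sum_k|m_k|k^{-1/2}<\infty$, so almost surely the series
\eqref{cutoff} converges uniformly. Thus $f_j$ converges uniformly, as $j\to\infty$, to the
density appearing in \eqref{defGMC}. Next, along some sequence $\eps\to0$, the convergence
\eqref{defGMC} holds almost surely. In both limits every Fourier coefficient converges
almost surely. By Fatou's lemma, applied to the sum over $n$ and to the expectation, the
bound \eqref{uniform} passes to the sequence $(c_n/2\pi)_{n\in\Z}$. This proves Theorem
\ref{thRajchman}. \qed

\begin{proof}[Proof of Lemma \ref{lemSpread}]
For each $n\in\Z$,
\begin{equation*}
\widehat{gY_j}(n)=\sum_{N\leq k<2N}\frac{m_k}{\sqrt k}
\Big(A_k\frac{\widehat g(n+k)+\widehat g(n-k)}2
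+B_k\frac{\widehat g(n+k)-\widehat g(n-k)}{2i}\Big).
\end{equation*}
Set $\sigma_n^2:=\E[|\widehat{gY_j}(n)|^2]$. The real and imaginary parts of
$\widehat{gY_j}(n)$ are centered Gaussian variables, so the triangle inequality in
$L^{q/2}$, applied to their squares, gives
$\E[|\widehat{gY_j}(n)|^q]\leq\kappa_q^q\sigma_n^q$. By the parallelogram identity,
\begin{equation*}
\sigma_n^2=\sum_{N\leq k<2N}\frac{m_k^2}{2k}
\big(|\widehat g(n+k)|^2+|\widehat g(n-k)|^2\big)
\leq\frac1{2N}\sum_{N\leq|k|<2N}|\widehat g(n+k)|^2 .
\end{equation*}
The last expression is an average of $2N$ terms. As $r\geq2$, Jensen's inequality gives
\begin{equation*}
\sigma_n^r\leq\frac1{2N}\sum_{N\leq|k|<2N}|\widehat g(n+k)|^r .
\end{equation*}
It follows that $\sup_n\sigma_n\leq N^{-1/r}\|\widehat g\|_{\ell^r}$ and
$\sum_n\sigma_n^r\leq\|\widehat g\|_{\ell^r}^r$. Therefore
\begin{equation*}
\E\big[\|\widehat{gY_j}\|_{\ell^q}^q\big]
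\leq\kappa_q^q\,\big(\sup_n\sigma_n\big)^{q-r}\sum_n\sigma_n^r
\leq\kappa_q^q\,N^{1-\frac qr}\,\|\widehat g\|_{\ell^r}^q .
\end{equation*}
Take $q$-th roots, and use Jensen's inequality on the left and \eqref{HY} on the right.
\end{proof}

\section{Proof of Theorem \ref{thRate} via a contour shift}

We keep the notation of Section \ref{secRajchman}, with $N=2^j$. The one additional
ingredient is that $\widehat f_j$ and $\widehat f_{j+1}$ are exponentially small beyond
frequency $N$.

\begin{lemma}\label{lemShift}
For $0\leq l\leq j+1$, we have
$\E\big[\sup_n e^{|n|/(2N)}|\widehat f_l(n)|\big]\leq e^{\gamma^2}$.
\end{lemma}

\begin{proof}
Let $y=1/(2N)$. The function $f_l$ is the exponential of a trigonometric polynomial, so it
is entire and $2\pi$-periodic. Moving the contour of integration by $iy$ gives, for
$n\geq0$,
\begin{equation*}
e^{ny}|\widehat f_l(n)|\leq\int_0^{2\pi}|f_l(\theta+iy)|\,\frac{d\theta}{2\pi}.
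\end{equation*}
Also $|\widehat f_l(-n)|=|\widehat f_l(n)|$, since $f_l$ is real on the real axis. The real
part of $A_k\cos kz+B_k\sin kz$ at $z=\theta+iy$ is
$\cosh(ky)(A_k\cos k\theta+B_k\sin k\theta)$. Using $\cosh^2x-1\leq4x^2$ on $[0,1]$, we
obtain
\begin{equation*}
\E\big[|f_l(\theta+iy)|\big]
=\exp\Big(\frac{\gamma^2}2\sum_{k<2^l}\frac{m_k^2}k\big(\cosh^2(ky)-1\big)\Big)
\leq\exp\Big(2\gamma^2y^2\sum_{k<2N}k\Big)\leq e^{\gamma^2}. \qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thRate}]
Take $r=2$ if $\gamma\leq1/\sqrt2$, and $r=(1-\gamma/\sqrt2)^{-1}>2$ otherwise. In both
cases the exponent in \eqref{key} is $b=s_\star(\gamma)/2-1/q$. Choose $q\geq r$ and
$\tau\in(0,1)$ such that $(1-\tau)b>\beta$. Write $\Delta_j:=\widehat f_{j+1}-\widehat f_j$
and
\begin{equation*}
U_j:=\sup_n|\Delta_j(n)|,\qquad W_j:=\sup_n e^{|n|/(2N)}|\Delta_j(n)|.
\end{equation*}
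Then $\E[U_j]\leq CN^{-b}$ by \eqref{key}, and $\E[W_j]\leq2e^{\gamma^2}$ by Lemma
\ref{lemShift}. For every $n$,
\begin{equation*}
|n|^\beta|\Delta_j(n)|\leq|n|^\beta e^{-\tau|n|/(2N)}\,U_j^{1-\tau}W_j^\tau
\leq C_{\beta,\tau}\,N^\beta\,U_j^{1-\tau}W_j^\tau .
\end{equation*}
H\"older's inequality now gives
$\E[\sup_n|n|^\beta|\Delta_j(n)|]\leq C'\,2^{-((1-\tau)b-\beta)j}$, which is summable in
$j$. Hence $\E[\sup_n|n|^\beta|\widehat f_j(n)|]$ is bounded uniformly in $j$ and $\eps$,
and we remove the two cut-offs by Fatou's lemma as in Section \ref{secRajchman}.
\end{proof}

\end{document}
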